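\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\F}{\mathbb{F}}

\title{Partitioning Vectors into Large Clusters:\\
Linear Ratios Are Almost Best Possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $km$ nonnegative vectors are to be split into $k$ clusters of size $m$, where a cluster costs the sum of its component-wise maxima. In the assignment version, which models wafer stacking, the vectors have $m$ types and each cluster takes one vector of each type. An arbitrary solution has ratio $m$, and the known matching-based algorithms gain only a constant factor over this. We prove that little more is possible. Unless NP has randomized subexponential-time algorithms, there is a constant $C$ such that the assignment version cannot be approximated within $m/(\log m)^C$ in polynomial time. Under a weak randomized form of the Exponential Time Hypothesis, the version without types cannot be approximated within $m^{1-\varepsilon}$. Under the same hypothesis, the best ratio for distinct binary vectors with $w$ ones is $m^{1-1/w}$, up to a polylogarithmic factor. In contrast, we give an $O(\log m)$-approximation algorithm for the assignment version that is polynomial for each fixed $m$.
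\end{abstract}

\section{Introduction}

An instance of \emph{Vector Partition} (VP) consists of an integer $m\ge2$ and $km$ nonnegative vectors of a common length. A \emph{cluster} is a set of $m$ of these vectors, and its cost is the sum of the entries of their component-wise maximum. We seek a partition into $k$ clusters of least total cost. In \emph{Vector Assignment} (VA), the vectors come in $m$ \emph{types}, with $k$ vectors of each type, and a cluster must contain one vector of every type.

Ficker, Erlebach, Mihal\'ak and Spieksma~\cite{FEMS} show that two rounds of minimum-cost matching give ratio $\frac32$ for VP with $m=4$. They note that $s$ rounds give ratio $\frac38m$ when $m=2^s$, and they ask for the true ratio of this method. For VA, Dokka, Crama and Spieksma~\cite{DCS} obtain ratios of about $m/2$ by solving one assignment problem per type. Since every feasible solution has ratio at most $m$, one would like to know whether these weak guarantees are due to the algorithms or to the problems.

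In this paper we show that they are due to the problems. Our main result is that VA has no polynomial-time algorithm with ratio $m/(\log m)^C$, assuming only that NP has no randomized subexponential-time algorithms. Under a stronger hypothesis, we determine the best exponent of $m$ for VP and for each of its special cases with a fixed number of ones per vector. We also show that the ratio for VA drops to $O(\log m)$ once the exponent of the running time may depend on $m$. Section~\ref{sec:results} has the precise statements.

There are two obstacles. First, a reduction usually hides one good object in its output. In a partition problem this is of no use, since almost \emph{every} vector must lie in a cheap cluster. We use zero knowledge to overcome this: a vector is a small view of a randomly encoded witness, and the reduction knows the distribution of the views without knowing the witness. Second, a gap close to $m$ must exclude clusters in which each variable takes far more values than there are variables. The usual decoding, which picks one value at random, then says nothing. For VA we decode through a hash tree, and we charge each vector to a coordinate at which this decoding behaves unusually.

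After a discussion of related work, Section~\ref{sec:prelim} gives the hypotheses and the results. The algorithm is in Section~\ref{sec:upper}, the hard instances are in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} lists what remains open.

\subsection{Terminology and related literature}

The cluster size $m$ is part of the input unless we say otherwise. We write $\log$ for the binary logarithm.

\begin{definition}
An algorithm has \emph{ratio} $\rho(m)$ if, on every instance with $m$ sufficiently large, it returns a solution of cost at most $\rho(m)\cdot\OPT$. It may be randomized and fail with probability $\frac13$.
\end{definition}

Problem VA comes from wafer-to-wafer integration, where a vector records the defective dies of a wafer. Dokka et al.~\cite{DCS} prove that it is APX-hard for $m=3$. Bougeret, Duvilli\'e and Giroudeau~\cite{BDG} show, by a reduction from Unique Games, that it is hard to approximate within $k-\varepsilon$ for each fixed $k$. This rules out constant ratios. We know of no earlier lower bound that is polynomial in $m$, and of no earlier ratio $o(m)$, even for fixed $m$. Maximizing the number of good dies is a different objective, for which $m^{1-\varepsilon}$-hardness is known~\cite{BBD}.

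For distinct binary vectors with two ones, VP asks to split the edges of a graph into groups of size $m$ that span few vertices. With groups of size at most $m$, this is the SONET edge-partition problem, for which Goldschmidt et al.~\cite{GHLO} give ratio $O(\sqrt m)$. For the related traffic grooming problem with fixed $m$, a logarithmic ratio~\cite{FMSZ} and APX-hardness~\cite{APS} are known.

The closest lower bounds concern finding a single good object. Dinur and Manurangsi~\cite{DM} show, under the Exponential Time Hypothesis, that binary constraint satisfaction is hard to approximate within almost the number of variables. Manurangsi, Rubinstein and Schramm~\cite{MRS} exclude ratio $o(\sqrt m)$ for finding one set of $m$ edges on few vertices, under a planted clique hypothesis. Neither result applies directly to partitions.

We borrow several ideas. The use of zero knowledge for covering problems is due to Feige and Kilian~\cite{FK}. Section~\ref{sec:VA} combines the colouring protocol of Goldreich, Micali and Wigderson~\cite{GMW} with Merkle hash trees as used by Kilian~\cite{Kilian}. Trees of constant depth that withstand bounded lists of openings appear, in a cryptographic setting, in~\cite{BKP}. Our hash function and the proof of Lemma~\ref{lem:identify} come from the expanders of Kalev and Ta-Shma~\cite{KT}. Section~\ref{sec:VP} uses Manurangsi's graph of partial assignments~\cite{Man}, subsampled as in~\cite{CCK}, and a masking scheme in the spirit of Ishai, Sahai and Wagner~\cite{ISW}. We prove all the properties of these tools that we need.

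\section{Preliminaries}
\label{sec:prelim}

\subsection{About the problems: special cases and trivial bounds}

For any set $S$ of vectors, let $\cost(S)$ be the sum of the entries of their component-wise maximum. Then
\[
\cost(S)\le\cost(S\cup S')\le\cost(S)+\cost(S').
\]
Equal vectors in an instance count as different items. Our hard instances are binary. We identify a binary vector with the set of coordinates where it is 1, so that $\cost(S)$ is the size of a union. Following~\cite{FEMS}, we write VP$(\#1=w,\text{distinct})$ for the case of pairwise distinct binary vectors with exactly $w$ ones each.

\begin{obs}
\label{obs:trivial}
Every feasible solution of VP or VA costs at most $m\cdot\OPT$. For VP$(\#1=w,\text{distinct})$, it costs at most $w\,m^{1-1/w}\cdot\OPT$.
\end{obs}

\begin{proof}
The cost of any solution lies between $\frac1m\sum_v\cost(\{v\})$ and $\sum_v\cost(\{v\})$. In the special case, the cost $c$ of a cluster satisfies $c\le wm$ and $m\le\binom cw\le c^w$.
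\end{proof}

\subsection{About the reductions: hypotheses and starting points}

We use two hypotheses about bounded-error randomized algorithms for 3SAT on formulas with $\ell$ clauses.

\begin{itemize}
\item \emph{Hypothesis S.} For some $\alpha>0$, no such algorithm runs in time $2^{O(\ell^\alpha)}$.
\item \emph{Hypothesis W.} For every $\alpha<1$, no such algorithm runs in time $2^{O(\ell^\alpha)}$.
\end{itemize}

Hypothesis S says that NP has no randomized subexponential-time algorithms, as assumed for instance by Khot~\cite{Khot}. Hypothesis W is the randomized form of the weak Exponential Time Hypothesis; see~\cite{SH} for recent work under hypotheses of this kind. We do not assume the Exponential Time Hypothesis itself.

The reductions start from two forms of the PCP theorem. Call a graph \emph{$\delta$-far} if every colouring with three colours leaves at least a fraction $\delta$ of its edges monochromatic. Call a formula \emph{$\delta$-far} if every assignment violates at least a fraction $\delta$ of its clauses.

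\begin{fact}[\cite{Petrank}]
\label{fact:col}
For some $\delta>0$, it is NP-hard to distinguish 3-colourable graphs from $\delta$-far graphs.
\end{fact}

\begin{fact}[\cite{Dinur,PY}]
\label{fact:sat}
There are constants $B$ and $\delta>0$ and a polynomial-time map with the following properties. It takes a 3SAT formula with $\ell$ clauses to one with $n\le\ell(\log\ell)^{O(1)}$ clauses, in which each clause has three distinct variables and each variable occurs in at most $B$ clauses. Satisfiable formulas go to satisfiable formulas, and unsatisfiable formulas go to $\delta$-far formulas.
\end{fact}

Throughout, $n$ is sufficiently large, and ``with high probability'' means with probability tending to 1 as $n$ grows.

\subsection{Our results}
\label{sec:results}

We prove the following theorems, which are summarized in Table~\ref{tab:results}.

\begin{theorem}
\label{thm:VA}
Under Hypothesis S, there is a constant $C$ such that no polynomial-time algorithm for VA has ratio $m/(\log m)^C$.
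\end{theorem}

\begin{theorem}
\label{thm:VP}
Under Hypothesis W, for each fixed $w\ge2$, no polynomial-time algorithm for VP$(\#1=w,\text{distinct})$ has ratio $m^{1-1/w}/(\log m)^w$. Hence none for VP has ratio $m^{1-\varepsilon}$, for any $\varepsilon>0$.
\end{theorem}

\begin{theorem}
\label{thm:alg}
There is a randomized algorithm for VA that runs in time $N^{O(m)}$ on inputs of length $N$ and has expected cost at most $(6\ln m+13)\,\OPT$. More generally, for $2\le r\le m$, expected cost at most $\lceil m/r\rceil(6\ln r+13)\,\OPT$ can be achieved in time $N^{O(r)}$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||l|l|l|}
\hline
Problem & Hypothesis & Ratio excluded & Ratio achieved\\
\hline
VA & S & $m/(\log m)^C$ & $m/2$ \cite{DCS}\\
VP & W & $m^{1-\varepsilon}$ & $m$; $\frac38m$ if $m=2^s\ge4$ \cite{FEMS}\\
VP$(\#1=w,\text{distinct})$ & W & $m^{1-1/w}/(\log m)^w$ & $w\,m^{1-1/w}$ (Observation~\ref{obs:trivial})\\
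SONET edge partition & W & $\sqrt m/(\log m)^2$ & $O(\sqrt m)$ \cite{GHLO}\\
\hline
\end{tabular}
\caption{Ratios in polynomial time when $m$ is part of the input}
\label{tab:results}
\end{table}

We prove Theorem~\ref{thm:alg} first, because its rounding procedure is needed for Theorem~\ref{thm:VA}.

\section{Upper bound proof}
\label{sec:upper}

A \emph{fractional solution} of VA gives a weight $y_Q\ge0$ to each cluster $Q$, so that the clusters containing any given vector have total weight 1. The weights then sum to $k$. The \emph{value} of $y$ is $\sum_Qy_Q\,\cost(Q)$.

\begin{lemma}
\label{lem:round}
A fractional solution of value $z$ can be rounded, in randomized polynomial time, to a solution of expected cost at most $(6\ln m+13)z$.
\end{lemma}

\begin{proof}
Let $\tau=\lceil6\ln m+10\rceil$. Create $k$ bins. For each bin, draw $\tau$ clusters independently, where $Q$ has probability $y_Q/k$. Then treat each type separately. Join a bin to a vector of that type if the vector occurs in a cluster drawn for the bin. Rename the $k$ vectors by a uniformly random permutation, and compute a maximum matching. Put the matched vectors into their bins, and distribute the others arbitrarily over the unmatched bins.

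The resulting solution costs at most the total cost of the drawn clusters plus the individual costs of the unmatched vectors. The first term has expectation $\tau z$. We show that each vector is unmatched with probability at most $2/m$. Since $\sum_v\cost(\{v\})\le mz$, the second term then has expectation at most $2z$, which proves the lemma.

For a fixed type, each bin chooses $\tau$ neighbours independently and uniformly. Suppose that at least $j_0=\lceil k/m\rceil$ vectors are unmatched. By K\H{o}nig's theorem, there are a set of bins and a set of vectors, of total size $k+j_0$, with no edge between them. Let $j\ge j_0$ be the smaller of the two sizes. The larger is at least $k/2$, so a given pair of sets has no edge with probability at most $e^{-\tau j/2}$. The number of pairs is at most $2\binom kj\binom k{j-j_0}\le2(em)^{2j}$. Our event therefore has probability at most
\[
\sum_{j\ge1}2\bigl(e^2m^2e^{-\tau/2}\bigr)^j\le\sum_{j\ge1}2\bigl(e^{-3}/m\bigr)^j\le\frac1m.
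\]
So the expected number of unmatched vectors is at most $(j_0-1)+k/m\le2k/m$. By symmetry, all vectors are equally likely to be unmatched.
\end{proof}

A fractional solution of least value is found by a linear program with $k^m$ variables, and its value is at most $\OPT$. This gives the first part of Theorem~\ref{thm:alg}. For the second part, split the types into $\lceil m/r\rceil$ groups of size at most $r$. Each group is an instance with optimum at most $\OPT$. Solve these instances separately and merge their clusters arbitrarily.

\section{Hard instances}
\label{sec:lower}

Section~\ref{sec:VA} proves Theorem~\ref{thm:VA}, and Section~\ref{sec:VP} proves Theorem~\ref{thm:VP}. They can be read independently.

\subsection{Instances of VA}
\label{sec:VA}

For a prime $q$, a polynomial $f\in\F_q[X]$ and a point $x\in\F_q$, let
\[
J_xf=\bigl(f(x),f'(x),\dots,f^{(s-1)}(x)\bigr)\in\F_q^s.
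\]
We use $J_x$ as a hash function with \emph{seed} $x$. The next lemma says that a member of a list can be recovered from its hash, except for a few seeds. The number of exceptions depends only logarithmically on the length of the list.

\begin{lemma}
\label{lem:identify}
Let $q>sD$ and $2^s>qm$. Let $\mathcal L$ be a set of at most $m$ polynomials over $\F_q$ of degree less than $D$. Then there are sets $\bad(f)\subseteq\F_q$ of size at most $sD$, for $f\in\mathcal L$, such that $J_xf\ne J_xg$ whenever $f\ne g$ and $x\notin\bad(f)\cup\bad(g)$.
\end{lemma}

\begin{proof}
For a multilinear $P\in\F_q[Y_0,\dots,Y_{s-1}]$, write $P[f]=P(f,f',\dots,f^{(s-1)})$. This is a polynomial in $X$ of degree less than $sD$. Since $2^s>qm$, some nonzero multilinear $P_0$ vanishes at all the points $J_xf$ with $x\in\F_q$ and $f\in\mathcal L$. Since $q>sD$, we get $P_0[f]=0$ for all $f\in\mathcal L$.

While $P_i$ is not constant, write $P_i=Y_jP_{i+1}+R_i$, where $j$ is the largest index occurring in $P_i$, and $P_{i+1}$ and $R_i$ involve only smaller indices. This sequence ends with a nonzero constant. Let $i(f)$ be the least $i$ with $P_{i+1}[f]\ne0$, and let $\bad(f)$ be the set of roots of $P_{i(f)+1}[f]$. For $x\notin\bad(f)$, the index $i(f)$ is also the least $i$ with $P_{i+1}(J_xf)\ne0$.

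Suppose that $f\ne g$, that $x\notin\bad(f)\cup\bad(g)$, and that $J_xf=J_xg$. Then $i(f)=i(g)$; call this index $i$. From $P_i[f]=P_i[g]=0$ we obtain
\[
P_{i+1}[f]\,\bigl(f^{(j)}-g^{(j)}\bigr)=\bigl(P_{i+1}[g]-P_{i+1}[f]\bigr)\,g^{(j)}+R_i[g]-R_i[f].
\]
Let $f-g$ vanish at $x$ to order exactly $e$, so that $j<s\le e<q$. The left side vanishes at $x$ to order exactly $e-j$. The right side vanishes to order at least $e-j+1$, because $P_{i+1}$ and $R_i$ use only derivatives of order less than $j$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:VA}
Fix an integer $d\ge3$, and let $\delta$ be as in Fact~\ref{fact:col}. A randomized algorithm with running time $2^{O(n^{5/d})}$ maps a graph $G$ on $n$ vertices to a binary instance of VA with $\log m=\lceil n^{1/d^2}\rceil$, such that:
\begin{enumerate}
\item[(i)] if $G$ is 3-colourable, then $\OPT=O(kn^3)$;
\item[(ii)] if $G$ is $\delta$-far, then $\OPT\ge km/n^2$ with high probability.
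\end{enumerate}
\end{lemma}

\begin{proof}
Hidden constants may depend on $d$. Put
\[
\eta=\frac{\delta}{8d},\qquad
a=\Bigl\lceil\frac{6\log(2m)}{\eta}\Bigr\rceil,\qquad
b=\bigl\lceil(an)^{1/d}\bigr\rceil,\qquad
s=2\log m,\qquad D=(a+b)s.
\]
Let $q$ be the least prime larger than $1+2sD/\eta$. Then $a=O(n^{1/d^2})$ and $b\le D\le q=O(n^{2/d})$. Also $q<m$, so Lemma~\ref{lem:identify} applies. From now on, a \emph{seed} is a nonzero element of $\F_q$.

\paragraph*{Cells and labels}
Take a complete $b$-ary tree of height $d$. Name $an$ of its leaves by the pairs $(j,u)$, where $1\le j\le a$ and $u$ is a vertex of $G$. Thus the leaves hold $a$ copies of the vertex set.

A \emph{cell} is a tuple $(v;x_1,\dots,x_i)$, where $v$ is a node of height $i$ and $x_1,\dots,x_i$ are seeds. Leaves have height 0, so each leaf is a single cell. There are at most $(d+1)q^d=O(n^2)$ cells.

A \emph{label} is a polynomial over $\F_q$ of degree less than $D$. Its lowest $bs$ coefficients are its \emph{content}, which we read as $b$ \emph{blocks} in $\F_q^s$. The other $as$ coefficients are its \emph{salt}. A label \emph{has colour} $c\in\{1,2,3\}$ if its content is $(c,0,\dots,0)$.

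Let $v'$ be the $h$-th child of a node $v$ of height $i$. The \emph{link} between $(v;x_1,\dots,x_i)$ and $(v';x_1,\dots,x_{i-1})$ is the following condition on their labels $f$ and $g$:
\[
\text{the $h$-th block of $f$ equals } J_{x_i}g.
\]

\paragraph*{Types and vectors}
We generate the $m$ types independently. A type consists of $a$ edges $e_1,\dots,e_a$ of $G$ and $d$ sequences $A_1,\dots,A_d$ of $a$ seeds each. All these are chosen independently and uniformly.

The type \emph{opens} the $2a$ leaves $(j,u)$ with $u\in e_j$, and all their ancestors. It opens a cell $(v;x_1,\dots,x_i)$ if it opens $v$ and $x_1,\dots,x_i$ occur in $A_1,\dots,A_i$, respectively. A \emph{view} of the type gives a label to each opened cell, such that
\begin{itemize}
\item for each $j$, the labels of the two leaves of $e_j$ have colours, and these colours differ;
\item all links between opened cells hold.
\end{itemize}

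Working from the leaves upwards, we see that a view is specified by three free choices: the colours of the opened leaves, the salts of the opened cells, and those blocks of opened cells that belong to unopened children. Hence the number of views of a type is $6^a$ times a power of $q$. Let $k$ be the largest of these $m$ numbers. It is a multiple of all the others.

The instance has one coordinate for each pair (cell, label). The vector of a view consists of the pairs that the view uses. Each type receives the vectors of all its views, repeated equally often, so that it has $k$ vectors. A type opens $O(a^{d+1})=O(n^{2/d})$ cells, and a label has $O(n^{2/d})$ coefficients. So the instance can be written down in time $2^{O(n^{4/d}\log n)}$.

\paragraph*{Proving that a colouring gives a cheap solution}
Fix a proper 3-colouring of $G$. We label all cells at random. In each of the $a$ copies of the vertex set, permute the three colours independently and uniformly, and give each leaf its colour. Unnamed leaves get colour 1. Choose the salts of all cells independently and uniformly. The links now determine all other contents, from the leaves upwards. Restricting this labelling to the cells opened by a type gives a view of that type.

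We claim that this view is uniformly distributed. The colours on $e_1,\dots,e_a$ are independent uniform pairs of distinct colours, and the salts of opened cells are independent and uniform. It remains to consider the third free choice.

Let $v'$ be an unopened child of an opened node of height $i$. Call the cells $(v';x_1,\dots,x_{i-1})$, with $x_1,\dots,x_{i-1}$ occurring in $A_1,\dots,A_{i-1}$, \emph{border cells}. The blocks in question are the hashes of the labels of border cells, under the distinct seeds of $A_i$. Condition on the colours and on all salts except those of border cells. No border cell lies below another one, so their contents are now fixed. The label of a border cell is a fixed polynomial plus $X^{bs}r(X)$, where $r$ is uniform of degree less than $as$. Let $x$ range over the at most $a$ distinct seeds of $A_i$. These are nonzero, so $X^{bs}r(X)$ is uniform modulo $\prod_x(X-x)^s$. By the Chinese remainder theorem, the hashes are independent and uniform. Different border cells have independent salts, and the claim follows.

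Now form a random cluster by taking, for each type, a uniformly random copy of the vector of its view. By the claim, each vector is taken with probability $1/k$. So $k$ times the distribution of this cluster is a fractional solution. The cluster uses at most one label per cell, and hence costs $O(n^2)$. Lemma~\ref{lem:round} gives $\OPT=O(kn^2\log m)$, which proves~(i).

\paragraph*{Proving that few types fail any given test}
From now on, let $G$ be $\delta$-far. We define two kinds of \emph{tests}.
\begin{itemize}
\item A \emph{seed test} is a pair $(i,S)$ with $1\le i\le d$, $S\subseteq\F_q$ and $|S|\le sD$. A type fails it if more than $\eta a$ entries of $A_i$ lie in $S$.
\item A \emph{colour test} is a sequence $\chi_1,\dots,\chi_a$ of colourings of $G$ with three colours. A type fails it if $e_j$ is monochromatic under $\chi_j$ for fewer than $\delta a/2$ indices $j$.
\end{itemize}
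A random seed lies in $S$ with probability at most $\eta/2$. A random edge is monochromatic under $\chi_j$ with probability at least $\delta$. By the Chernoff bounds, a random type fails a given test with probability at most $\max(e^{-\eta a/6},e^{-\delta a/8})\le1/(2m)$. So the probability that at least $n^2$ of the $m$ types fail it is at most $m^{n^2}(2m)^{-n^2}=2^{-n^2}$. There are at most $d2^q+3^{an}=2^{o(n^2)}$ tests. Thus, with high probability,
\begin{equation}
\label{eq:tests}
\text{every test is failed by fewer than $n^2$ types.}
\end{equation}

\paragraph*{Proving that every cluster is expensive}
Assume~(\ref{eq:tests}), and let $Q$ be any cluster. The \emph{list} of a cell is the set of labels that the views in $Q$ give to it. It has at most $m$ members. Apply Lemma~\ref{lem:identify} to each list separately. We now attach a test to each coordinate used by $Q$.

If $f$ is in the list of a cell of height $i<d$, attach to this coordinate the seed test $(i+1,\bad(f))$.

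If $f$ is in the list of a cell $(v;x_1,\dots,x_d)$ at the root $v$, we \emph{decode} it from the root downwards. Start by giving $f$ to the root. Suppose that a node of height $i$ has received a label, and let $v'$ be its $h$-th child. Look in the list of $(v';x_1,\dots,x_{i-1})$ for a label $g$ such that $x_i\notin\bad(g)$ and $J_{x_i}g$ is the $h$-th block of the parent's label. By Lemma~\ref{lem:identify}, there is at most one. If there is one, give it to $v'$. Otherwise, $v'$ and its descendants receive nothing. Finally, let $\chi_j(u)$ be the colour of the label received by the leaf $(j,u)$, or 1 if it received nothing. Attach the colour test $\chi_1,\dots,\chi_a$ to the coordinate. This test depends only on $Q$ and on the coordinate.

\begin{claim}
\label{cl:charge}
Each view in $Q$ uses a coordinate whose test is failed by the type of that view.
\end{claim}

\begin{proof}
Fix a view, and suppose that its type passes the seed tests of all its coordinates below the root. Choose $x_1,\dots,x_d$ independently, where $x_i$ is a uniformly random entry of $A_i$. Fix an opened leaf, and let $v_i$ be its ancestor of height $i$. Let $f_i$ be the label that the view gives to $(v_i;x_1,\dots,x_i)$.

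The label $f_i$ does not depend on $x_{i+1}$. Hence $x_{i+1}\in\bad(f_i)$ with probability at most $\eta$, for each $i<d$. Suppose that none of these $d$ events occurs. Since the view satisfies the links, decoding $f_d$ gives $f_i$ to $v_i$ for every $i$. In particular, the leaf gets the colour that it has in the view.

So the expected number of opened leaves that get a different colour is at most $2a\cdot d\eta=\delta a/4$. Fix $x_1,\dots,x_d$ for which the number is at most $\delta a/4$. The view gives different colours to the ends of every $e_j$. Hence at most $\delta a/4$ of these edges are monochromatic after decoding. The type therefore fails the colour test attached to the view's coordinate at the root cell with seeds $x_1,\dots,x_d$.
\end{proof}

Charge each of the $m$ views in $Q$ to a coordinate given by Claim~\ref{cl:charge}. The views belong to different types, so by~(\ref{eq:tests}) each coordinate is charged fewer than $n^2$ times. Hence $\cost(Q)\ge m/n^2$, which proves~(ii).
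\end{proof}

The gap in Lemma~\ref{lem:VA} is $\Omega(m/n^5)$. Since $n\le(\log m)^{d^2}$, it exceeds $m/(\log m)^{6d^2}$. A polynomial-time algorithm with the latter ratio would thus solve the problem of Fact~\ref{fact:col} in randomized time $2^{O(n^{5/d})}$: accept if the returned cost is below $km/n^2$. The reduction from 3SAT has $n\le\ell^{c}$ for a constant $c$. If $5c/d$ is at most the exponent $\alpha$ in Hypothesis S, we have a contradiction. Theorem~\ref{thm:VA} follows with $C=6d^2$.

\subsection{Instances of VP$(\#1=w,\text{distinct})$}
\label{sec:VP}

The instances above are easy without types, since many views of a single type can share their labels. We therefore use a different construction, in which the vectors are the $w$-cliques of a graph.

\begin{lemma}
\label{lem:VP}
Fix $w\ge2$. A randomized algorithm with running time $2^{O(n^{0.99}\log n)}$ maps a formula with $n$ clauses, as in Fact~\ref{fact:sat}, to an instance of VP$(\#1=w,\text{distinct})$ with $\log m=\lceil\sqrt n\,\rceil$. There is a number $\Delta=O(n^{0.18})$ such that, with high probability:
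\begin{enumerate}
\item[(i)] if the formula is satisfiable, then $\OPT=O\bigl(k(mn)^{1/w}\bigr)$;
\item[(ii)] if it is $\delta$-far, then any $j\le m$ of the vectors have cost at least $j/\Delta^{w-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Hidden constants may depend on $w$. Put $t=9w$ and $r=(2B+1)t+1$.

\paragraph*{Masking the formula}
We replace the formula by a system of equations over $\F_2$. Each variable $x$ becomes $r$ bits $x_1,\dots,x_r$, called \emph{shares}, whose sum stands for $x$.

A clause on $x,y,z$ is violated exactly when $(x+\alpha)(y+\beta)(z+\gamma)=1$, for suitable constants $\alpha,\beta,\gamma$. Put $\bar x_1=x_1+\alpha$ and $\bar x_i=x_i$ for $i>1$, and define $\bar y_j$ and $\bar z_l$ in the same way. Give the clause its own copy of the grid graph on $\{1,\dots,r\}^3$, with a new bit on each edge. At each node $(i,j,l)$, impose the \emph{check} that the bits on the incident edges sum to $\bar x_i\bar y_j\bar z_l$. A check involves at most 9 bits.

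In a connected graph, prescribed parities at the nodes can be realized by edge bits if and only if they sum to zero. The number of realizations then depends only on the graph. Here the parities sum to $(x+\alpha)(y+\beta)(z+\gamma)$. So the checks of a clause can be met if and only if the sums of the shares satisfy the clause.

A \emph{site} is the set of shares of one variable, or the set of edge bits of one clause. There are $O(n)$ sites of size $O(1)$, and $L=\Theta(n)$ bits in all. If the formula is satisfiable, fix a satisfying assignment. Let $Z$ be a uniformly random solution of the checks, among those whose shares sum to this assignment.

\begin{claim}
\label{cl:sim}
Let $I$ contain at most $t$ bits of each site. From the formula and $I$ one can compute, in time $2^{O(|I|)}n^{O(1)}$, a distribution on $\{0,1\}^I$ whose probabilities are multiples of $2^{-L}$. If the formula is satisfiable, it is the distribution of $Z$ on $I$.
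\end{claim}

\begin{proof}
For a variable $x$, call an index $i$ \emph{touched} if $x_i\in I$, or if, in the grid of some clause containing $x$, an edge of $I$ has an end whose coordinate for $x$ is $i$. At most $t+2Bt<r$ indices are touched. Choose an untouched index $i(x)$. In the grid of a clause on $x,y,z$, let $W$ be the union of the three planes given by $i(x)$, $i(y)$ and $i(z)$. Then $W$ is connected, and no edge of $I$ meets $W$.

Consider the following experiment. Choose all shares $x_i$ with $i\ne i(x)$ independently and uniformly. In each grid, choose the bits of the edges that do not lie inside $W$ uniformly, subject to the checks outside $W$. These checks involve no other bits, and they are always solvable because the grid is connected and $W$ is nonempty. The experiment sets all bits of $I$. Only $O(|I|)$ sites are relevant to them, so their distribution can be computed by enumeration.

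Under $Z$, the shares are uniform subject to their sums, so the shares with $i\ne i(x)$ are independent and uniform. Fix all shares. Take any solution of the checks outside $W$. The parities still required inside $W$ sum to zero, because the clause is satisfied. As $W$ is connected, the solution extends in a number of ways that does not depend on it. Hence $Z$ has the same distribution as the experiment on the bits that the experiment sets.
\end{proof}

\paragraph*{The graph and the vectors}
Put
\[
p=1/\lceil n^{0.01}\rceil,\qquad h=\Bigl\lfloor\frac{\delta p^9n}{48B}\Bigr\rfloor=\Theta(n^{0.91}),\qquad
g=\lceil L/h\rceil,\qquad\Delta=256g^2.
\]
A \emph{literal} is a bit together with a value. We view a partial assignment $u$ as a set of literals, and give it the weight $\mu(u)=p^{|u|}(1-p)^{L-|u|}$. The weight of a family is the sum of the weights of its members. A \emph{probe} is a partial assignment that sets at most 9 bits in each site, sets at most $2pL$ bits in all, and violates no check whose bits it sets completely.

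Make each probe $u$ a \emph{vertex}, independently, with probability $2^{4h}\mu(u)$. This is at most $2^{4h}e^{-pL}\le1$. Two vertices are adjacent if they do not give different values to any bit.

The union of a $w$-clique $e$ sets at most $t$ bits in each site. Let $\pi(e)$ be the probability of this partial assignment under the distribution of Claim~\ref{cl:sim}. Split the cliques with $\pi(e)>0$ into at most $L+1$ classes, according to $\lfloor\log\pi(e)\rfloor$. Let $E$ be a class with the largest sum of $\pi$, or the empty set if there is no class.

The coordinates of the instance are the vertices, and the vectors are the cliques in $E$. We add at most $m$ vectors, each with $w$ new coordinates of its own, to make the number of vectors a positive multiple $km$ of $m$. There are $2^{O(pL\log n)}$ probes, which gives the stated running time.

\paragraph*{Proving that a satisfying assignment gives a cheap solution}
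Select each bit independently with probability $p$. Let $\sigma$ be the probability that at most 9 bits are selected in each site and at most $2pL$ in all. The first condition holds with probability $(1-O(p^{10}))^{O(n)}$. Given the first, the expected number of selected bits is at most $pL$, so the second holds with probability at least $\frac12$. Since $p^{10}n=o(h)$, we get $\sigma\ge2^{-h}$.

For a solution $z$ of the checks, let $V(z)$ be the set of vertices contained in $z$. It is a clique of expected size $K=2^{4h}\sigma\ge2^{3h}$. By the Chernoff bounds, with high probability $K/2\le|V(z)|\le2K$ holds for all of the at most $2^L$ solutions. Assume this, and regard the vertices as fixed.

By Claim~\ref{cl:sim}, $\pi(e)$ is the probability that $e\subseteq V(Z)$. So $\sum_e\pi(e)$ is the expectation of $\binom{|V(Z)|}{w}$, which is $\Omega(K^w)$. It follows that $\sum_{e\in E}\pi(e)=\Omega(K^w/n)$. In particular, $|E|\ge m^2$.

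Let $E'\subseteq E$ have size $\theta|E|$, with $\theta\ge1/m$. The values of $\pi$ on $E$ differ by a factor of at most 2, so $\sum_{e\in E'}\pi(e)=\Omega(\theta K^w/n)$. Hence, for some solution $z$, a fraction $\Omega(\theta/n)$ of the $w$-subsets of $V(z)$ belong to $E'$. A random $c$-subset of $V(z)$ contains on average $\Omega(\theta c^w/n)$ of them. This is at least $m$ for some $c=O((mn/\theta)^{1/w})$, and this $c$ is less than $K/2$. Thus $E'$ contains a cluster of cost $O((mn/\theta)^{1/w})$.

Remove such clusters from $E$ until fewer than $|E|/m$ vectors remain. While the remaining fraction is between $2^{-i-1}$ and $2^{-i}$, we remove at most $2^{-i}k$ clusters. So the removed clusters have total cost
\[
\sum_{i\ge0}2^{-i}k\cdot O\bigl((2^imn)^{1/w}\bigr)=O\bigl(k(mn)^{1/w}\bigr).
\]
Group the remaining vectors and the added ones arbitrarily. This costs at most $w(|E|/m+m)=O(k)$, and (i) follows.

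\paragraph*{Proving that a far formula gives a locally sparse graph}
From now on, let the formula be $\delta$-far. For any set $P$ of literals, let $\langle P\rangle$ be the family of probes contained in $P$. Let $P^*$ be the set of literals whose opposite is not in $P$.

\begin{claim}
\label{cl:product}
For every set $P$ of literals, $\mu(\langle P\rangle)\cdot\mu(\langle P^*\rangle)\le2^{-16h}$.
\end{claim}

\begin{proof}
Suppose that $P$ contains $c\in\{0,1,2\}$ literals of some bit. Then $P^*$ contains $2-c$. If we ignore the restrictions on probes, the two weights factor over the bits, and this bit contributes $(1-p+cp)(1-p+(2-c)p)$ to their product. The contribution is 1 if $c=1$, and $1-p^2$ otherwise. If $c=1$, then $P$ and $P^*$ contain the same literal, and we call the bit \emph{settled}.

Extend the values of the settled bits to a full assignment. The sums of its shares violate at least $\delta n$ clauses. At least $\delta n/(3B)$ of these clauses can be chosen without common variables. Choose a violated check in each. The chosen checks have disjoint sets of bits.

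Now ignore all restrictions on probes except these checks. The weights factor over the chosen checks and the remaining bits. A check with an unsettled bit contributes at most $1-p^2$. If all bits of a check are settled, a probe cannot set all of them, so the check contributes at most $1-p^9$. The product is therefore at most $(1-p^9)^{\delta n/(3B)}\le2^{-16h}$.
\end{proof}

Call a family of probes \emph{light} if its weight is at most $2^{-8h}$. For a set $X$ of probes, let $\Gamma(X)$ be the union of all light families of the form $\langle P^*\rangle$, where $P$ is the union of $g$ members of $X$. With high probability, the following two statements hold.
\begin{enumerate}
\item[(a)] Every light family $\langle P\rangle$ contains fewer than $g$ vertices.
\item[(b)] For every set $X$ of probes with $1\le|X|\le wm$, the family $\Gamma(X)$ contains fewer than $g|X|$ vertices.
\end{enumerate}
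Indeed, a family of weight $\omega$ contains at least $j$ vertices with probability at most $(2^{4h}\omega)^j$. So (a) fails with probability at most $4^L2^{-4hg}\le4^{-L}$. For (b), note that $(wm)^g=2^{O(n^{0.59})}\le2^h$, so $\Gamma(X)$ has weight at most $2^{-7h}$. There are at most $3^{jL}$ sets $X$ of size $j$. So (b) fails with probability at most $\sum_{j\ge1}3^{jL}2^{-3hgj}\le\sum_{j\ge1}(3/8)^{jL}$.

\begin{claim}
\label{cl:sparse}
If (a) and (b) hold, then every nonempty set $U$ of at most $wm$ vertices contains a vertex with fewer than $\Delta$ neighbours in $U$.
\end{claim}

\begin{proof}
Suppose not. Put each vertex of $U$ into $X$ independently with probability $1/(8g)$. Each vertex of $U$ then has at least $32g$ neighbours in $X$ on average. By Chebyshev's inequality, it has fewer than $g$ with probability at most $\frac18$. Applying Markov's inequality twice, we find a set $X$ with $|X|\le|U|/(2g)$ such that more than $|U|/2\ge g|X|$ vertices of $U$ have $g$ neighbours in $X$.

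Let $u$ be such a vertex, and let $P$ be the union of $g$ of its neighbours in $X$. Then $u\in\langle P^*\rangle$. The family $\langle P\rangle$ contains $g$ vertices, so by (a) it is not light. By Claim~\ref{cl:product}, the family $\langle P^*\rangle$ is light. Thus $u\in\Gamma(X)$, and we contradict (b).
\end{proof}

Finally, take $j\le m$ cliques from $E$, and let $U$ be their union. Delete the vertices of $U$ one at a time, always choosing a vertex as in Claim~\ref{cl:sparse}. Each deletion destroys at most $\Delta^{w-1}$ of the cliques, so $|U|\ge j/\Delta^{w-1}$. Each added vector contributes $w$ coordinates of its own. This proves~(ii).
\end{proof}

In case (ii) we have $\OPT\ge km/\Delta^{w-1}$. So the gap in Lemma~\ref{lem:VP} is
\[
\Omega\bigl(m^{1-1/w}\big/n^{1/w+0.18(w-1)}\bigr).
\]
Since $1/w+0.18(w-1)<w/2$ and $\log m\ge\sqrt n$, it exceeds $m^{1-1/w}/(\log m)^w$. By Fact~\ref{fact:sat}, a polynomial-time algorithm with the latter ratio would decide 3SAT in randomized time $2^{O(\ell^{0.995})}$, contrary to Hypothesis W. Taking $w>1/\varepsilon$ gives the statement about VP, and Theorem~\ref{thm:VP} follows. Part~(ii) also covers groups with fewer than $m$ vectors, so the case $w=2$ gives the last row of Table~\ref{tab:results}.

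\section{Conclusion}
\label{sec:conclusion}

Under the stated hypotheses, no polynomial-time algorithm improves on the exponent of $m$ that repeated matching achieves for VP, or that repeated assignment achieves for VA. For VA, and for distinct vectors with a fixed number of ones, at most a polylogarithmic factor can be gained. Theorem~\ref{thm:alg} shows that the hardness of VA depends on $m$ growing with the input.

We have not proved NP-hardness, since our reductions take subexponential time. For VA the obstacle is the number $a^d$ of seed sequences that a type must open, and reducing it would weaken the hypothesis. For VP we need the stronger Hypothesis W, and we exclude only the ratios $m^{1-\varepsilon}$. It remains open whether Theorem~\ref{thm:VA} also holds without types.

\end{document}
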